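# KK-uniqueness by two rotations and a cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loreaux, Ng and Sutradhar proved that, for simple nuclear $A$ and simple stable $\mathcal Z$-stable $B$, a Cuntz pair of unital full representations vanishes in $KK(A,B)$ exactly when its two members are properly asymptotically unitarily equivalent. Szabó extended this to all absorbing representations. We give a short direct proof of the general statement. A product of two explicit rotations turns a homotopy into an equivalence with an extra direct summand, and the substitution $1+k\mapsto 1+VkV^*$ removes that summand. The proof uses no $K_1$-injectivity, Paschke duality, operator homotopy or earlier uniqueness theorem. A separate short argument proves that the Paschke dual algebra is $K_1$-injective.

## 1. Introduction

Throughout, $A$ is a separable C\*-algebra and $B$ is a $\sigma$-unital stable C\*-algebra. A *Cuntz pair* consists of \*-homomorphisms $\varphi,\psi:A\to M(B)$ with $\varphi(a)-\psi(a)\in B$ for all $a$. It defines a class $[\varphi,\psi]\in KK(A,B)$.

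The two maps are *properly asymptotically unitarily equivalent*, written $\varphi\approxeq\psi$, if there is a norm-continuous path of unitaries $(u_t)_{t\ge0}$ in $1+B$ with
$$\|u_t\varphi(a)u_t^*-\psi(a)\|\to0\qquad(a\in A).$$
Allowing unitaries in $\mathbb C1+B$ gives the same relation, since one can divide by the scalar part. The further requirement $u_t\varphi(a)u_t^*-\psi(a)\in B$ made in [LNS] is automatic for a Cuntz pair.

We call $\varphi$ *absorbing* if, for every \*-homomorphism $\eta:A\to M(B)$, there is a unitary of Hilbert modules $W:B\oplus B\to B$ with
$$W(\varphi(a)\oplus\eta(a))W^*-\varphi(a)\in B\qquad(a\in A).$$
If $A$ and $\varphi$ are unital and this holds for all unital $\eta$, we call $\varphi$ *unitally absorbing*.

**Theorem A.** *Let $(\varphi,\psi)$ be a Cuntz pair whose members are both absorbing or both unitally absorbing. Then $[\varphi,\psi]=0$ in $KK(A,B)$ if and only if $\varphi\approxeq\psi$. In the absorbing case the path can be chosen with $u_0=1$.*

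The main theorem of Loreaux, Ng and Sutradhar [LNS] is the following corollary, there stated with the additional hypothesis that $A$ and $B$ are simple.

**Corollary B.** *Let $A$ be separable, unital and nuclear, and let $B$ be separable, stable and $\mathcal Z$-stable. Let $\varphi,\psi:A\to M(B)$ be unital trivial full extensions with $\varphi(a)-\psi(a)\in B$ for all $a$. Then $[\varphi,\psi]=0$ in $KK(A,B)$ if and only if $\varphi\approxeq\psi$.*

Here *full* means that the image of each nonzero $a\in A$ generates $M(B)/B$ as an ideal.

In [LNS], Corollary B is deduced from a $K_1$-injectivity theorem. We do not need that theorem, but we prove it too, in the following general form.

**Theorem C.** *If $\varphi:A\to M(B)$ is absorbing or unitally absorbing, then the commutant $P$ of the image of $\varphi(A)$ in $M(B)/B$ is $K_1$-injective. Moreover, for every $n$, the map*
$$U(M_n(P))/U_0(M_n(P))\to U(M_{2n}(P))/U_0(M_{2n}(P)),\qquad [u]\mapsto[u\oplus1],$$
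*is injective.*

The algebra $P$ is the *Paschke dual algebra*.

### Previous results

The stable uniqueness theorem of Dadarlat and Eilers [DE] (see also Lin [Lin]) says that $[\varphi,\psi]=0$ if and only if $\varphi\oplus\theta\approxeq\psi\oplus\theta$ for some representation $\theta$. The KK-uniqueness problem was to dispense with $\theta$.

Dadarlat and Eilers did this for $B=\mathcal K$. Further cases are due to Loreaux and Ng [LN], to [LNS], and to Hua and White [HW]. Schafhauser [Sch] treated the UHF-stable setting. Carrión, Gabe, Schafhauser, Tikuisis and White [CGSTW] proved uniqueness after tensoring with $\mathcal Z$, and Farah and Szabó [FS] proved it for $\mathcal Z$-stable $B$.

Szabó [Sz] solved the problem in general. The statements of Theorems A and C are due to him; the unital form of Theorem A follows from his $K_1$-injectivity theorem and the reduction in [LNS, HW]. He also treats equivariant, nuclear and ideal-related KK-theory, which we do not. His is the simplest previous proof of Corollary B that I know. It has three stages:

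1. Replace a homotopy by a stable operator homotopy. This is a theorem of Kasparov, which enters [LNS] through Paschke duality.
2. Prove $K_1$-injectivity of the algebra of multipliers that commute with $\varphi(A)$ modulo $B$, and use it to remove the stabilisation.
3. Convert the resulting path of multiplier unitaries into a path in $1+B$.

Stage 2 was regarded as the main obstacle, and the corresponding step occupies most of [LNS]. It does not follow from proper infiniteness alone [RRT].

### What is new

The contribution is the proof of Theorem A, which needs none of these three stages.

* **Lemma 1 cancels $\theta$ directly**, by one formula and a few lines of algebra. For a reader who accepts the 2001 theorem of Dadarlat and Eilers, this lemma and the brief reduction in Section 5 already prove Corollary B.
* **Proposition 3 proves stable uniqueness directly from a homotopy**, with an explicit path of unitaries. It uses neither Kasparov's technical theorem nor the theory of derivations and asymptotically inner automorphisms used in [DE, LNS].

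Thus the only outside results used for Theorem A, beyond the definition of $KK$ by Cuntz pairs, are the stabilisation theorem and the existence of quasicentral approximate units.

Some ideas in Section 4 have older sources. Reducing a question about homotopy to one about the two endpoint evaluations of $C[0,1]$ is Kasparov's idea [K2]. Sampling a homotopy finely and shifting the samples is familiar from classification theory, for example [Ph]. Voiculescu [V] combined such sampling with quasicentral approximate units.

For Theorem C, I claim only a streamlining. The method is that of Cuntz and Higson [CH], made quasicentral as in [Sz], and it ends with an argument of Cuntz [C]. Explicit formulas replace the general $K_1$-injectivity criteria for properly infinite algebras.

## 2. Conventions

We use the Cuntz picture of $KK$ [JT, §4.1], as [LNS] does. Put $I=C([0,1],B)$, and write $x(s)\in M(B)$ for the evaluation of $x\in M(I)$ at $s\in[0,1]$. A *homotopy* is a Cuntz pair $\Phi,\Psi:A\to M(I)$; it joins its evaluations at $0$ and $1$. The group $KK(A,B)$ consists of homotopy classes of Cuntz pairs under direct sum. Every pair $(\alpha,\alpha)$, in particular $(0,0)$, represents zero.

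A *representation* is a \*-homomorphism $\theta:A\to\mathcal L(F)$, where $F$ is a countably generated Hilbert $B$-module. The word *compact*, applied to operators, has its Hilbert module meaning. Thus $\mathcal L(B)=M(B)$ and $\mathcal K(B)=B$. We write $F^\infty=\ell^2\otimes F$ and $\theta^\infty=1\otimes\theta$.

The two outside results are these.

* **Stabilisation** [K1]. For every countably generated $F$, we have $F\oplus B^\infty\cong B^\infty$. Since $B$ is stable, $B^\infty\cong B$, and so $F\oplus B\cong B$.
* **Quasicentral approximate units** ([Ar]; [K3, Lemma 1.4]). Let $J$ be a C\*-algebra with an increasing sequential approximate unit, and let $X\subset M(J)$ be separable. The convex hull of that approximate unit contains an increasing approximate unit $(f_n)$ with $\|[f_n,x]\|\to0$ for all $x\in X$.

Paths are norm-continuous and, unless stated otherwise, indexed by $[0,\infty)$. We write $x_t\approx y_t$ if $\|x_t-y_t\|\to0$. For representations $\alpha,\beta$ and a bounded path of operators between their modules,
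$$x_t:\alpha\rightsquigarrow\beta\qquad\text{means}\qquad x_t\alpha(a)\approx\beta(a)x_t\quad\text{for all }a\in A.$$
Such arrows compose, and taking adjoints reverses them. An arrow between finite direct sums can be checked entry by entry. For representations on the same module $E$, we write $\alpha\approxeq\beta$ if $u_t:\alpha\rightsquigarrow\beta$ for some path of unitaries in $1+\mathcal K(E)$.

We use two elementary remarks.

**(R1) Polar decomposition.** Suppose that $w_t\in1+\mathcal K(E)$, that $w_t:\alpha\rightsquigarrow\beta$, and that $w_t^*w_t\approx1\approx w_tw_t^*$. Then $\alpha\approxeq\beta$. Indeed, after discarding an initial segment, $w_t$ is invertible, and $w_t|w_t|^{-1}\approx w_t$ is a path of unitaries in $1+\mathcal K(E)$. If every $w_t$ is invertible and $w_0=1$, this path starts at $1$.

**(R2) Speeding up a parameter.** Let $g_1,g_2,\dots$ be nonnegative functions of $(t,r)$. Suppose each tends to $0$ as $r\to\infty$, uniformly for $t$ in bounded intervals. Then there is a continuous function $r(t)\to\infty$ such that $g_i(t,r(t))\to0$ for every $i$, and $g_1(t,r(t))<1$ for every $t$. To see this, choose $r_0<r_1<\cdots$ tending to infinity, with $g_i(t,r)<2^{-n}$ whenever $i,t\le n+1$ and $r\ge r_n$. Then interpolate $r(n)=r_n$ linearly.

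## 3. Cancellation

We fold $B\oplus F$ into $B$ by the map $(x,y)\mapsto x+sy$, where the isometry $s$ pushes $F$ far out towards infinity. This map is not an isometry, but it is nearly one when tested between compact operators. That is enough to transport a unitary of the form $1+k$ with $k$ compact.

**Lemma 1.** *Let $(\varphi,\psi)$ be a Cuntz pair and $\theta$ a representation on $F$. Suppose there is an isometry $S\in\mathcal L(F^\infty,B)$ such that $S\theta^\infty(a)-\varphi(a)S$ is compact for all $a\in A$. Then*
$$\varphi\oplus\theta\approxeq\psi\oplus\theta\quad\Longrightarrow\quad\varphi\approxeq\psi.$$
*If the first path starts at $1$, the second can be chosen to start at $1$.*

*Proof.* Choose a path of unit vectors $\xi_r\in\ell^2$ tending weakly to $0$, for instance by rotating each basis vector into the next. Define isometries $j_r:F\to F^\infty$ by $j_ry=\xi_r\otimes y$. They satisfy $j_r\theta(a)=\theta^\infty(a)j_r$. Also $\|Cj_r\|\to0$ for every compact operator $C$ with domain $F^\infty$, as one checks on rank-one operators.

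Put $s_r=Sj_r$. These are isometries, and $\|Cs_r\|\to0$ for every compact operator $C$ with domain $B$. We have
$$s_r\theta(a)-\varphi(a)s_r=\big(S\theta^\infty(a)-\varphi(a)S\big)j_r\to0,\qquad(\varphi(a)-\psi(a))s_r\to0.$$
So both $s_r:\theta\rightsquigarrow\varphi$ and $s_r:\theta\rightsquigarrow\psi$.

Write $\alpha=\varphi\oplus\theta$ and $\beta=\psi\oplus\theta$, and let
$$V_r=\begin{pmatrix}1&s_r\end{pmatrix}:B\oplus F\to B,\qquad N_r=V_r^*V_r-1=\begin{pmatrix}0&s_r\\ s_r^*&0\end{pmatrix}.$$
Then $\|V_r\|\le\sqrt2$, and
$$V_r:\alpha\rightsquigarrow\varphi,\qquad V_r:\beta\rightsquigarrow\psi,\qquad V_r(\alpha(a)-\beta(a))V_r^*=\varphi(a)-\psi(a).\tag{1}$$
Since $Cs_r\to0$ and $s_r^*C^*\to0$ for compact $C$, we also have
$$\|kN_rl\|\to0\qquad(k,l\in\mathcal K(B\oplus F)).\tag{2}$$

Let $u_t=1+k_t:\alpha\rightsquigarrow\beta$ be a path of unitaries with each $k_t$ compact. Define
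$$w_{t,r}=1+V_rk_tV_r^*\in1+B.$$
Unitarity of $u_t$ says that $k_t+k_t^*+k_t^*k_t=0=k_t+k_t^*+k_tk_t^*$. Hence
$$w_{t,r}^*w_{t,r}-1=V_r\,k_t^*N_rk_t\,V_r^*,\qquad w_{t,r}w_{t,r}^*-1=V_r\,k_tN_rk_t^*\,V_r^*.$$
By (2), both expressions tend to $0$ as $r\to\infty$. The convergence is uniform for $t$ in bounded intervals, because $k_t$ is norm-continuous. Apply (R2) to the sum of their norms. We obtain $r(t)\to\infty$ such that $w_t=w_{t,r(t)}$ is always invertible and $w_t^*w_t\approx1\approx w_tw_t^*$.

Finally, write $V=V_{r(t)}$. Using (1) and $\|k_t\|\le2$,
$$\begin{aligned}
w_t\varphi(a)-\psi(a)w_t
&=\varphi(a)-\psi(a)+Vk_tV^*\varphi(a)-\psi(a)Vk_tV^*\\
&\approx V\big(\alpha(a)-\beta(a)+k_t\alpha(a)-\beta(a)k_t\big)V^*\\
&=V\big(u_t\alpha(a)-\beta(a)u_t\big)V^*\approx0.
\end{aligned}$$
Now apply (R1), noting that $u_0=1$ gives $w_0=1$. ∎

## 4. Stable uniqueness by two rotations

Let $D$ be the set of dyadic rationals in $[0,1)$. Put $H=\ell^2(D)$ and
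$$E=H\otimes B=B\oplus E',$$
where the first summand corresponds to $0\in D$. Define \*-homomorphisms $\rho:M(I)\to\mathcal L(E')$ and $\rho_0,\rho_1:M(I)\to\mathcal L(E)$ by
$$\rho(x)=\bigoplus_{d\in D\setminus\{0\}}x(d),\qquad\rho_0(x)=x(0)\oplus\rho(x),\qquad\rho_1(x)=x(1)\oplus\rho(x).$$
An operator $U$ on $H$ acts on $E$ as $U\otimes1$. An element $b\in M(B)$, viewed as a constant function, acts as $\rho_0(b)=\rho_1(b)=1\otimes b$. These two actions commute, and $\mathcal K(E)=\mathcal K(H)\otimes B$.

**Lemma 2.** *There is a path of unitaries $U_r\in1+\mathcal K(H)$ with $U_r\rho_0(x)\approx\rho_1(x)U_r$ for every $x\in I$.*

*Proof.* For $n\ge0$ let $D_n=2^{-n}\mathbb Z\cap[0,1)$. Define two finitely supported permutations of $D$, viewed as unitaries on $H$:

* $\sigma_n$ sends $d$ to $d+2^{-n}$ modulo $1$, for each $d\in D_n$;
* $\tau_n$ exchanges $d$ and $d+2^{-n-1}$, for each $d\in D_n$.

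Each fixes all other points. Then $\sigma_{n+1}=\sigma_n\tau_n$, and $p_n=(1-\tau_n)/2$ is a projection of finite rank. Join $\sigma_n$ to $\sigma_{n+1}$ by
$$U_{n+s}=\sigma_n\big(1+(e^{i\pi s}-1)p_n\big),\qquad0\le s\le1.$$

Fix $x\in I$, and let $\omega_n=\sup\{\|x(s)-x(s')\|:|s-s'|\le2^{-n}\}$. Then $\omega_n\to0$. The operator $\sigma_n^*\rho_1(x)\sigma_n-\rho_0(x)$ is diagonal, with entry $x(d+2^{-n})-x(d)$ at $d\in D_n$ and entry $0$ elsewhere. So its norm is at most $\omega_n$. Likewise $\|\tau_n\rho_0(x)\tau_n-\rho_0(x)\|\le\omega_n$, that is, $\|[p_n,\rho_0(x)]\|\le\omega_n/2$. Therefore
$$\|U_{n+s}\rho_0(x)-\rho_1(x)U_{n+s}\|\le2\omega_n.\qquad∎$$

**Proposition 3** (stable uniqueness). *If $(\varphi,\psi)$ is a Cuntz pair with $[\varphi,\psi]=0$, then there is a representation $\theta$ such that $\varphi\oplus\theta\approxeq\psi\oplus\theta$, by a path starting at $1$.*

*Proof.* Let $(\Phi,\Psi)$ be a homotopy from $(\varphi,\psi)$ to $(0,0)$.

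*The entries of the rotations.* An approximate unit of $B$, viewed as constant functions, is an approximate unit of $I$. Take a quasicentral one in its convex hull and interpolate linearly, starting from $0$. This gives a path of positive contractions $e_t\in B$ with $e_0=0$ and
$$e_ty\approx y\quad(y\in I),\qquad e_tX(a)\approx X(a)e_t\quad(a\in A,\ X\in\{\Phi,\Psi\}).$$

Put $c_t=(1-e_t^2)^{1/2}\in1+B$. By polynomial approximation, $c_t$ also commutes asymptotically with $\Phi(a)$ and $\Psi(a)$. For $y\in I$ we have $\|c_ty\|^2=\|y^*(1-e_t^2)y\|\to0$. Taking $y=\Phi(a)-\Psi(a)$ gives
$$c_t\Phi(a)\approx\Psi(a)c_t,\qquad c_t\Psi(a)\approx\Phi(a)c_t.\tag{3}$$

For $X\in\{\Phi,\Psi\}$, the path $t\mapsto e_tX(a)$ lies in $I$. By Lemma 2,
$$\|U_r\rho_0(e_tX(a))-\rho_1(e_tX(a))U_r\|\to0\qquad(r\to\infty),$$
uniformly for $t$ in bounded intervals. Apply (R2) to these functions, with $a$ in a countable dense subset of $A$, and put $z_t=U_{r(t)}\otimes e_t$. For such $a$,
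$$z_t\rho_0(X(a))=U_{r(t)}\rho_0(e_tX(a))\approx\rho_1(e_tX(a))U_{r(t)}\approx\rho_1(X(a))z_t.$$
Since $\|z_t\|\le1$, the relation between the outer terms extends to all $a\in A$. Thus
$$z_t:\rho_0\Phi\rightsquigarrow\rho_1\Phi,\qquad z_t^*:\rho_1\Psi\rightsquigarrow\rho_0\Psi.\tag{4}$$

*The first rotation.* The operator $z_t$ commutes with $c_t$, and $z_t^*z_t=z_tz_t^*=1-c_t^2$. So the following matrix is a unitary on $E\oplus E$:
$$R_t=\begin{pmatrix}c_t&-z_t^*\\ z_t&c_t\end{pmatrix}:\ \rho_0\Phi\oplus\rho_1\Psi\ \rightsquigarrow\ \rho_0\Psi\oplus\rho_1\Phi.$$
The arrow holds by (3) for the diagonal entries and by (4) for the other two. On $E\oplus E=B\oplus E'\oplus B\oplus E'$, it reads
$$R_t:\ \varphi\oplus\rho\Phi\oplus0\oplus\rho\Psi\ \rightsquigarrow\ \psi\oplus\rho\Psi\oplus0\oplus\rho\Phi.$$

*The second rotation.* Let $R_t'$ be the unitary that acts as the identity on the two copies of $B$, and as
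$$\begin{pmatrix}c_t&-e_t\\ e_t&c_t\end{pmatrix}$$
on $E'\oplus E'$. By (3) and quasicentrality of $e_t$,
$$R_t':\ \psi\oplus\rho\Phi\oplus0\oplus\rho\Psi\ \rightsquigarrow\ \psi\oplus\rho\Psi\oplus0\oplus\rho\Phi.$$

With $\theta=\rho\Phi\oplus0\oplus\rho\Psi$, we conclude that
$$u_t=(R_t')^*R_t:\ \varphi\oplus\theta\rightsquigarrow\psi\oplus\theta.$$
We have $u_0=1$, since $e_0=0$.

It remains to check that $u_t-1$ is compact. Let $q\in\mathcal K(H)$ be the rank-one projection corresponding to $0\in D$. The diagonal entries of $R_t-R_t'$ equal $q\otimes(c_t-1)$. Its other entries are $(U_{r(t)}-1+q)\otimes e_t$ and the negative of its adjoint. All lie in $\mathcal K(H)\otimes B$, so $u_t-1=(R_t')^*(R_t-R_t')$ is compact. ∎

## 5. The uniqueness theorem

**Proof of Theorem A.** Suppose that $[\varphi,\psi]=0$. Proposition 3 gives a representation $\theta$ on a module $F$ and a path of unitaries $u_t:\varphi\oplus\theta\rightsquigarrow\psi\oplus\theta$ in $1+\mathcal K(B\oplus F)$, with $u_0=1$.

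In the unitally absorbing case we first make $\theta$ unital. Taking $a=1$ shows that $u_t$ commutes asymptotically with the projection $1\oplus\theta(1)$. The compression of $u_t$ to $B\oplus\theta(1)F$ therefore satisfies the hypotheses of (R1). So we may replace $F$ by $\theta(1)F$ and still have $\varphi\oplus\theta\approxeq\psi\oplus\theta$.

By stabilisation, $\theta^\infty\oplus\varphi$ is unitarily equivalent to a representation on $B$, which is unital in the unital case. Absorption now gives a unitary
$$W:B\oplus F^\infty\oplus B\to B$$
that intertwines $\varphi\oplus\theta^\infty\oplus\varphi$ with $\varphi$ modulo compact operators. Its restriction $S$ to $F^\infty$ satisfies the hypothesis of Lemma 1. Hence $\varphi\approxeq\psi$, by a path starting at $1$ in the absorbing case.

The converse is the easy direction [DE, Lemma 3.3]. Let $u_t$ implement $\varphi\approxeq\psi$. The pairs $(u_t\varphi u_t^*,\psi)$, completed by $(\psi,\psi)$ at $t=\infty$, form a homotopy. So $[u_0\varphi u_0^*,\psi]=0$. The usual rotation path joins $u_0\oplus u_0^*$ to $1$ through unitaries in $1+M_2(B)$. Conjugating $\varphi\oplus0$ by this path gives
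$$[\varphi,\psi]=[\varphi\oplus0,\psi\oplus0]=[u_0\varphi u_0^*\oplus0,\psi\oplus0]=0.\qquad∎$$

**Proof of Corollary B.** We pass from fullness to absorption as [LNS] does, using two standard results. A separable stable algebra $B$ has the *corona factorization property* if every full projection in $M(B)$ is Murray–von Neumann equivalent to $1$.

* A separable stable $\mathcal Z$-stable C\*-algebra has almost unperforated Cuntz semigroup [R, Theorem 4.5], and hence has the corona factorization property [OPR].
* If $A$ is separable, unital and nuclear, and $B$ is separable and stable with the corona factorization property, then every unital full extension $A\to M(B)/B$ is unitally absorbing [EK, KN].

Thus $\varphi$ and $\psi$ are unitally absorbing, and Theorem A applies. ∎

This proof uses $\mathcal Z$-stability only to obtain the corona factorization property. It therefore also gives the variant in [LNS] for simple $B$ with strict comparison, without the assumption that there are finitely many extreme traces.

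## 6. $K_1$-injectivity

This section is independent of Sections 3–5.

**Proof of Theorem C.** By absorption, $\varphi$ is unitarily equivalent modulo $B$ to $\varphi\oplus\varphi^\infty\cong\varphi^\infty$. Replacing $\varphi$ by $\varphi^\infty$, transported to $B\cong B^\infty$, changes $P$ only up to isomorphism. So we may assume that there are isometries $T_0,T_1,\ldots\in M(B)$ commuting with $\varphi(A)$, with $\sum_nT_nT_n^*=1$ strictly. In particular,
$$\|bT_n\|\to0,\qquad\|T_n^*b\|\to0\qquad(b\in B).\tag{5}$$
Let $u\in P$ be a unitary with $[u]=0$ in $K_1(P)$, and let $x\in M(B)$ be a lift of $u$.

*Step 1: there are isometries $v,w\in P$ with $v^*w=0=v^*uw$.*

Choose positive contractions $d_1,d_2,\ldots\in B$ such that $\sum_kd_k^2=1$ strictly and $\sum_k\|[d_k,\varphi(a)]\|<\infty$ for $a$ in a countable dense subset of $A$. For this, take $d_k=(f_k-f_{k-1})^{1/2}$, where $f_0=0$ and $(f_k)_{k\ge1}$ is a sufficiently sparse subsequence of a quasicentral approximate unit.

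Choose integers $m_1<n_1<m_2<n_2<\cdots$, in this order, so that
$$\|d_jT_{m_j}^*\,x\,T_{n_k}d_k\|<2^{-j-k}\qquad(j,k\ge1).\tag{6}$$
Each new index has to satisfy finitely many of these conditions, and by (5) any sufficiently large index does. Put
$$\tilde v=\sum_kT_{m_k}d_k,\qquad\tilde w=\sum_kT_{n_k}d_k.$$

These series converge strictly. Indeed, for a finite set $G$, the element $y=\sum_{k\in G}T_{m_k}d_k$ satisfies
$$y^*y=\sum_{k\in G}d_k^2\le1,\qquad yy^*\le\sum_{k\in G}T_{m_k}T_{m_k}^*,$$
and both sums tend strictly to $0$ as $\min G\to\infty$. The same holds with $n_k$ in place of $m_k$.

Multiplication is strictly continuous on bounded sets, so $\tilde v$ and $\tilde w$ are isometries with $\tilde v^*\tilde w=0$. By (6), $\tilde v^*x\tilde w\in B$. Also,
$$[\tilde v,\varphi(a)]=\sum_kT_{m_k}[d_k,\varphi(a)]\in B$$
for $a$ in the dense subset. Hence $[\tilde v,\varphi(a)]\in B$ for all $a$, and likewise for $\tilde w$. Let $v,w\in P$ be the images of $\tilde v,\tilde w$.

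*Step 2: $u$ is homotopic to a unitary $u'$ with $u'w=w$.*

If $y,z\in P$ are isometries with $y^*z=0$, then $(y-z)/\sqrt2$ is an isometry. So
$$J(y,z)=1-(y-z)(y-z)^*$$
is a self-adjoint unitary, and thus lies in $U_0(P)$. It satisfies $J(y,z)y=z$. Take
$$u'=J(v,w)\,J(uw,v)\,u.$$

*Step 3: $u'$ is homotopic to $1$.*

Since $[u']=0$, there is an $N$ such that $u'\oplus1_N$ is homotopic to $1$ in $U(M_{N+1}(P))$. Regard the $T_i$ as elements of $P$, and consider the row
$$V=\big(\,1-ww^*+wT_0w^*,\ \ wT_1,\ \dots,\ wT_N\,\big).$$
It satisfies $V^*V=1_{N+1}$. Hence $y\mapsto1+V(y-1)V^*$ is a continuous map $U(M_{N+1}(P))\to U(P)$ that sends $1$ to $1$. It sends $u'\oplus1_N$ to $u'$, because $(u'-1)w=0=w^*(u'-1)$. So $u'$, and therefore $u$, lies in $U_0(P)$. This proves that $P$ is $K_1$-injective.

Finally, the commutant of $\varphi^\infty(A)$ contains $\mathcal B(\ell^2)\otimes1$. So $P$ contains $n$ isometries whose range projections sum to $1$, and $M_n(P)\cong P$ is $K_1$-injective. The injective map $U(M_n(P))/U_0(M_n(P))\to K_1(P)$ factors through $[u]\mapsto[u\oplus1]$, which is therefore injective. ∎
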